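\documentclass{amsart}
\usepackage[a4paper,margin=20ex]{geometry}
\usepackage{amssymb,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oA}{\overline{A}}
\DeclareMathOperator*{\osc}{osc}

\title[Nonlocal equations with VMO coefficients]{Nonlocal equations with VMO coefficients beyond uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $W^{t,p}$ estimates in the whole range $t<\min\{2s,1\}$ for nonlinear nonlocal equations of order $2s$ with coefficients of VMO-type, without assuming uniform ellipticity. The coefficient may vanish or be unbounded. The nonlinearity may be discontinuous, and it has to be monotone only asymptotically, at zero and at infinity. For every $s$, we show that this last condition cannot be omitted, even for Lipschitz nonlinearities and constant coefficients. For linear equations with $s>1/2$, we also show that the barrier $t<1$ disappears in harmonic coordinates, where every order $t<2s$ is reached.
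\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $s\in(0,1)$ and $n>2s$, and let $\Omega\subset\R^n$ be open. We study the equation
\begin{equation}\label{eq}
L_A^\Phi u(x):=p.v.\int_{\R^n}\frac{A(x,y)}{|x-y|^{n+2s}}\,\Phi(u(x)-u(y))\,dy=f(x)\quad\text{in }\Omega ,
\end{equation}
and write $L_A$ if $\Phi(\tau)=\tau$. For $\Lambda\ge1$, let $\Lo(\Lambda)$ be the set of measurable symmetric coefficients with values in $[\Lambda^{-1},\Lambda]$. Nowak \cite[Theorem 1.1]{N1} proved the implication
\begin{equation}\label{imp}
f\in L^{\frac{np}{n+(2s-t)p}}_{loc}(\Omega)\implies u\in W^{t,p}_{loc}(\Omega)
\end{equation}
for $p\geq 2$ and $s\le t<\min\{2s(1-\frac1p),1-\frac{2-2s}{p}\}$. He assumed that $A\in\Lo(\Lambda)$ has vanishing mean oscillation near the diagonal, that $\Phi(0)=0$, and that
\begin{equation}\label{strong}
\Lambda^{-1}\le\frac{\Phi(\tau)-\Phi(\tau')}{\tau-\tau'}\le\Lambda\quad\text{for all }\tau\ne\tau'.
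\end{equation}

Here $\Phi$ is a Borel function with $\Phi(0)=0$ and
\begin{equation}\label{growth}
\Lambda^{-1}\tau^2\le\Phi(\tau)\tau\le\Lambda\tau^2\quad\text{for all }\tau\in\R ,
\end{equation}
and we replace \eqref{strong} by the following condition.

\begin{defin}
We call $\Phi$ asymptotically monotone if there is a nondecreasing function $\Psi:\R\to\R$ such that $(\Phi(\tau)-\Psi(\tau))/\tau\to0$ both as $\tau\to0$ and as $|\tau|\to\infty$.
\end{defin}

One example is the step function $\operatorname{sgn}(\tau)2^{\lfloor\log_2|\tau|\rfloor}$, which violates both inequalities in \eqref{strong} at every scale. Another is any $\Phi$ for which $\Phi(\tau)/\tau$ has limits at $0$ and at $\pm\infty$, such as $\tau+\frac12\sin(\tau^3)$.

The coefficient $A:\R^n\times\R^n\to[0,\infty)$ is measurable and symmetric, but it need not satisfy any further pointwise bound. For a ball $B$ and $m\in[1,\infty)$, set
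$$\oA_B:=\fint_B\fint_BA\,dydx,\qquad \omega_m(A;B):=\Big(\fint_B\fint_B\big|A/\oA_B-1\big|^mdydx\Big)^{1/m}.$$

\begin{defin}
We call $A$ relatively VMO in $\Omega$ if $\oA_B>0$ for all balls $B\subset\Omega$ and, for every $m<\infty$ and every compact $K\subset\Omega$,
\begin{equation}\label{rvmo}
\sup_{R\ge1}\fint_{B_R}\fint_{B_R}A^m\,dydx<\infty,\qquad\lim_{r\to0}\,\sup_{x\in K}\omega_m(A;B_r(x))=0 .
\end{equation}
We call $A$ nondegenerate on average if $\inf\{\oA_{B_r(x)}\mid x\in K,\ 0<r\le1\}>0$ for every such $K$.
\end{defin}

The coefficients of \cite{N1} have both properties. For $A\in\Lo(\Lambda)$, the first property just says that the mean oscillation on $B_r(x)\times B_r(x)$ tends to zero locally uniformly, and we then simply say that $A$ is VMO in $\Omega$. Both properties also hold if $A$ is bounded, continuous and positive on the diagonal, and they hold for the unbounded coefficient $\log(2+|x-y|^{-1})$. They allow $A$ to vanish on a set of positive measure in every neighbourhood of the diagonal. The coefficient $1/\log(2+|x-y|^{-1})$ is relatively VMO, but degenerates on average.

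We use the abbreviations
$$Du(x,y):=u(x)-u(y),\qquad d\nu:=\frac{dxdy}{|x-y|^{n+2s}},\qquad 2_\star:=\frac{2n}{n+2s},\qquad 2^\star:=\frac{2n}{n-2s}.$$
Let $\HH_A$ be the space of all $u$ with $\|u\|_{\HH_A}^2:=\|u\|_{L^2(\R^n)}^2+\int_{\R^{2n}}A|Du|^2d\nu<\infty$.

\begin{defin}
Let $f\in L^q_{loc}(\Omega)$ with $q>2_\star$. A function $u\in\HH_A$ is a weak solution of \eqref{eq} if
$$\int_{\R^{2n}}A\,\Phi(Du)\,D\varphi\,d\nu=\int_\Omega f\varphi\,dx\quad\text{for all }\varphi\in\HH_A\text{ with compact support in }\Omega.$$
\end{defin}

The right-hand side is finite by \eqref{emb} below. If $A\in\Lo(\Lambda)$, then $\HH_A=W^{s,2}(\R^n)$, and this is the notion of solution used in \cite{N1}.

\subsection{Main results}
Our first result contains \cite[Theorem 1.1]{N1}.

\begin{thm}\label{main}
Let $A$ be relatively VMO in $\Omega$, and let $\Phi$ satisfy \eqref{growth} and be asymptotically monotone. Let $p\in(1,\infty)$ and $t$ satisfy
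$$0<t<\min\{2s,1\},\qquad q:=\frac{np}{n+(2s-t)p}>2_\star,$$
and let $u$ be a weak solution of \eqref{eq}.
\begin{enumerate}
\item[(i)] If $A$ is nondegenerate on average and $f\in L^q_{loc}(\Omega)$, then $u\in W^{t,p}_{loc}(\Omega)$. For all open sets $\Omega'\Subset\Omega''\Subset\Omega$ there is a constant $C$, independent of $u$ and $f$, such that
\begin{equation}\label{mainest}
\|u\|_{W^{t,p}(\Omega')}\le C\big(\|u\|_{\HH_A}+\|f\|_{L^q(\Omega'')}\big).
\end{equation}
\item[(ii)] Without nondegeneracy, the same is true with any $\widetilde q>q$ in place of $q$.
\end{enumerate}
\end{thm}

The condition $q>2_\star$ is automatic if $p\ge2$, $t\ge s$ and $(t,p)\neq(s,2)$. The upper bound on $t$ is optimal, see Remark \ref{sharp}.

\begin{cor}\label{hold}
Let $A$ and $\Phi$ be as in Theorem \ref{main}(i), and let $f\in L^q_{loc}(\Omega)$ with $q<\infty$ and $0<2s-\frac nq<1$. Then every weak solution of \eqref{eq} belongs to $C^{2s-n/q}_{loc}(\Omega)$.
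\end{cor}

The self-improvement theorem of Kuusi, Mingione and Sire \cite{KMS} requires nothing of $\Phi$ beyond \eqref{growth}. One might hope that the same is true of Theorem \ref{main}. This is false for every $s$, even if the Lipschitz condition is kept.

\begin{thm}\label{counter}
For every $s\in(0,1)$ and $n>2s$ there exist $\alpha\in(0,\min\{2s,1\})$, an odd Lipschitz function $\Phi$ that satisfies \eqref{growth} for some $\Lambda$, and a weak solution $u\in W^{s,2}(\R^n)$ of \eqref{eq} in $B_2$ with $A\equiv1$, such that
$$f\in L^q(B_2)\text{ for all }q<\infty,\qquad u\notin C^\alpha_{loc}(B_2).$$
If $s<1/2$, then $\alpha>0$ can be prescribed arbitrarily.
\end{thm}

By embedding, \eqref{imp} then fails whenever $t-n/p\ge\alpha$.

Finally, let $s>1/2$. For the fractional Laplacian one can go up to order $2s$, while with VMO coefficients already $t=1$ is out of reach. For linear equations, this loss is entirely due to the choice of coordinates.

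\begin{thm}\label{coord}
Let $s>1/2$, let $A\in\Lo(\Lambda)$ be VMO in $\Omega$, and let $x_0\in\Omega$. There are a ball $B$ centered at $x_0$ and a homeomorphism $X$ of $B$ onto an open subset of $\R^n$ with the following properties. We have $L_AX=0$ in $B$, and both $X$ and $X^{-1}$ are H\"older continuous with every exponent less than $1$. Moreover, for all $q\in(2_\star,\infty)$ and all weak solutions of $L_Au=f$ in $\Omega$,
$$f\in L^q_{loc}(\Omega)\implies u\circ X^{-1}\in W^{t,q}_{loc}(X(B))\quad\text{for every }0<t<2s.$$
\end{thm}

Here $X$ is the restriction of a map defined on $\R^n$, and it does not depend on $u$, $f$, $q$ or $t$. The function $u$ is evaluated at its Lebesgue points; we show that their image has full measure in $X(B)$. By embedding, $u\circ X^{-1}\in C^{1,\alpha}_{loc}$ for $0<\alpha<2s-1-\frac nq$, although $u$ itself need not belong to $W^{1,1}_{loc}$.

\subsection{Comparison with local equations}
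For second-order equations, gradient integrability is known for degenerate weights whose logarithm is small in BMO \cite{BDGP}. Condition \eqref{rvmo} is modelled on that assumption. The idea of imposing structure only asymptotically goes back to Chipot and Evans \cite{CE}. In their setting only large gradients matter. In \eqref{eq} the argument of $\Phi$ is an increment, which can be small at a singular point, so that the behaviour of $\Phi$ at zero enters as well.

The simplest local model for Theorem \ref{coord} is the equation $(au')'=f$, whose solutions have two derivatives in the variable $X=\int1/a$. For the use of harmonic coordinates in higher dimensions, see \cite{DK,AL,OZ}.

\subsection{Previous results}
For linear equations, the range $t<\min\{2s,1\}$ was reached by Mengesha, Schikorra and Yeepo \cite{MSY} for H\"older coefficients, and by Nowak \cite{N2} for VMO coefficients. In \cite{N2} it is asked whether this range persists for nonlinear equations, and whether the lower bound on $A$ is needed away from the diagonal. Theorem \ref{main} answers both questions.

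The closest earlier work is that of Diening and Nowak \cite{DN}. They obtained the corresponding full range for the fractional $p$-Laplacian with $p\geq2$ and VMO coefficients in $\Lo(\Lambda)$. Sen and Sk \cite{SS} extended this to $1<p<2$. We expect that their method, combined with the H\"older estimate of \cite{NH}, also gives the full range when \eqref{strong} holds and $A\in\Lo(\Lambda)$. The main point of Theorem \ref{main} is therefore the removal of these hypotheses. The comparison estimates in \cite{N1,N2,DN,SS} rest on quantitative strict monotonicity of the operator, and the operators considered here need not be monotone at all.

H\"older estimates with a small exponent for degenerate nonlocal equations are proved in \cite{BDOR}. Gradient estimates for linear equations with H\"older coefficients can be found in \cite{Fall2,KNS}. Irregular solutions caused by a measurable coefficient are constructed in \cite{BDKL}. In Theorem \ref{counter} the operator is translation invariant, and the irregularity comes from $\Phi$ alone.

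\subsection{Approach}
As in \cite{DN}, we bound a fractional sharp maximal function of $u$ pointwise by a fractional maximal function of $f$. We obtain this bound by blow-up and a Liouville theorem, a scheme used for nonlocal equations in \cite{Serra,Fall2}. Accordingly, our constants are not explicit.

The blow-up limits solve an inclusion governed by a monotone graph, which may have jumps and flat pieces. Such an inclusion cannot be differentiated. We double the variables instead, following Ishii and Lions \cite{IL}; see \cite{BCI,BST} for nonlocal versions. The usual localization errors are not small when they meet a jump of the graph. We remove them by a second limit, in which the modulus of continuity is attained exactly. Strict concavity of the modulus then shows that the contact set is null, so that the jumps do no harm.

The solutions in Theorem \ref{counter} minimize a nonconvex self-similar energy. Theorem \ref{coord} rests on the fact that a solution which is close to a nonconstant affine function at one small scale stays so at all smaller scales. This permits an excess decay argument in the style of \cite{AL}, with $X$ in place of the identity.

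\subsection{Outline of the paper}
Sections \ref{sec:space} and \ref{sec:comp} provide coercivity and compactness. The Liouville theorem is proved in Section \ref{sec:liou}, and the pointwise estimate in Section \ref{sec:point}. Harmonic coordinates are constructed in Section \ref{sec:coord}, and the irregular minimizers in Section \ref{sec:min}. Section \ref{sec:proofs} completes the proofs of the main results.

\subsection{Some notation and conventions}
We write $B_r=B_r(0)$ and $\overline u_B=\fint_Bu$. Throughout, $\gamma$ is an exponent in $(2,2^\star)$, so that its conjugate $\gamma'$ lies in $(2_\star,2)$. We set
$$E(u;x,r):=\Big(\fint_{B_r(x)}|u-\overline u_{B_r(x)}|^\gamma\Big)^{1/\gamma}.$$

Since $A$ is symmetric, only the odd part of $\Phi$ enters the weak formulation. We therefore assume that $\Phi$ is odd. Let $\mathcal P$ be the set of odd nondecreasing functions that satisfy \eqref{growth}. For $\Psi\in\mathcal P$, we denote the left and right limits by $\Psi^-$ and $\Psi^+$.

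If $\Phi$ is asymptotically monotone, we may take $\Psi\in\mathcal P$, by passing to the odd part and truncating between $\Lambda^{-1}\tau$ and $\Lambda\tau$. There is then a continuous even function $e$ such that
\begin{equation}\label{err}
|\Phi-\Psi|\le e,\qquad e(\tau)=o(|\tau|)\ \text{ as }\tau\to0\text{ and as }|\tau|\to\infty .
\end{equation}

\section{The energy space}\label{sec:space}

\begin{lem}\label{avg}
For $\eps\in(0,1)$ there is $\delta=\delta(n,\eps)>0$ with the following property. Let $B'\subset B$ be balls of radii $r'$ and $r$, and suppose that $\omega_1(A;\cdot)\le\delta$ on all balls contained in $B$. Then
$$\tfrac12(r'/r)^\eps\le\oA_{B'}/\oA_B\le2(r/r')^\eps .$$
\end{lem}

\begin{proof}
If $r'\ge r/2$, then $|\oA_{B'}/\oA_B-1|\le4^n\delta$, so the quotient lies in $[2^{-\eps},2^\eps]$ for small $\delta$. In general, $B'$ is reached from $B$ in at most $1+\log_2(r/r')$ such steps.
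\end{proof}

In particular, if $A$ is relatively VMO in $\Omega$ and $K\subset\Omega$ is compact, then for every $\eps>0$
\begin{equation}\label{low}
\oA_{B_r(x)}\ge c_\eps r^\eps\quad\text{for all }x\in K,\ 0<r\le1 .
\end{equation}

The next lemma replaces the lower bound on $A$. For coercivity under a density condition imposed at each point, see \cite{CS}.

\begin{lem}\label{coer}
For $0<\sigma<s$ there are $\delta,C>0$, depending only on $n,s,\sigma$, such that if $\omega_1(A;B)\le\delta$ for all balls $B\subset B_5$, then
$$\oA_{B_5}\,[u]_{W^{\sigma,2}(B_1)}^2\le C\int_{B_5\times B_5}A|Du|^2d\nu\quad\text{for all }u\in L^1(B_5).$$
\end{lem}

\begin{proof}
Assume that $\oA_{B_5}=1$, and denote the integral on the right by $\mathcal E$. Let $r_j=2^{2-j}$ for $j\ge0$. For $x\in B_1$ and $B=B_{r_j}(x)$, put
$$g_j(x)^2:=\oA_B^{\,-1}\fint_B\fint_BA|Du|^2 .$$
Let $B',B''\subset B$ be balls of radius at least $r_j/2$, and let $m'\ge m''$ be medians of $u$ on them. We have $Du\ge m'-m''$ on a subset of $B'\times B''$ of measure at least $4^{-n-1}|B|^2$. The set $\{A<\oA_B/2\}$ has measure at most $2\delta|B|^2$ in $B\times B$. Hence $|m'-m''|\le Cg_j(x)$ if $\delta$ is small.

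At Lebesgue points, the medians converge to the value of $u$. So for almost all $x,y\in B_1$ with $r_{j+2}<|x-y|\le r_{j+1}$, telescoping gives
$$|Du(x,y)|\le C\sum_{i\ge j}\big(g_i(x)+g_i(y)\big).$$
Fubini's theorem and Lemma \ref{avg} with $\eps=s-\sigma$ yield $\|g_i\|_{L^2(B_1)}^2\le Cr_i^{s+\sigma}\mathcal E$. Therefore
$$[u]_{W^{\sigma,2}(B_1)}^2\le C\sum_jr_j^{-2\sigma}\Big(\sum_{i\ge j}\|g_i\|_{L^2(B_1)}\Big)^2\le C\sum_jr_j^{s-\sigma}\mathcal E\le C\mathcal E.\qedhere$$
\end{proof}

Take $\sigma$ close to $s$ and apply the lemma on small balls. For relatively VMO coefficients, the Sobolev embedding then gives
\begin{equation}\label{emb}
\|u\|_{L^\gamma(K)}\le C\|u\|_{\HH_A}\quad\text{for compact }K\subset\Omega .
\end{equation}

\begin{defin}
A sequence of symmetric coefficients $A_k\ge0$ is called flat if $\overline{(A_k)}_{B_1}=1$ and, for all $m,R<\infty$ and $\eps>0$,
\begin{equation}\label{flat}
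\lim_{k\to\infty}\sup_{B\subset B_R}\omega_m(A_k;B)=0,\qquad\limsup_{k\to\infty}\,\sup_{T\ge1}T^{-\eps}\Big(\fint_{B_T}\fint_{B_T}A_k^m\Big)^{1/m}<\infty .
\end{equation}
\end{defin}

A flat sequence converges to $1$ in $L^m_{loc}(\R^{2n})$ for every $m<\infty$.

\begin{lem}\label{blow}
Let $A$ be relatively VMO in $\Omega$, let $x_k$ stay in a compact subset of $\Omega$, and let $r_k\to0$. Then the sequence $A_k(x,y):=A(x_k+r_kx,x_k+r_ky)/\oA_{B_{r_k}(x_k)}$ is flat.
\end{lem}

\begin{proof}
The first condition in \eqref{flat} is immediate. For the second, fix a small $r_0=r_0(m,\eps)$. If $Tr_k\le r_0$, we use $\omega_m\le1$ and Lemma \ref{avg}. If $Tr_k>r_0$, the average of $A^m$ over $B_{Tr_k}(x_k)\times B_{Tr_k}(x_k)$ is bounded by \eqref{rvmo}, while $\oA_{B_{r_k}(x_k)}\ge c_\eps(r_0/T)^{\eps}$ by \eqref{low}.
\end{proof}

\section{Compactness}\label{sec:comp}

We use the De Giorgi--Nash--Moser estimate in the following form, see \cite{DKP,Coz}.

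\begin{prop}\label{DG}
Let $b\in\Lo(\Lambda)$, and let $v\in W^{s,2}(B_{4R})$ satisfy $\int|v|(1+|y|)^{-n-2s}dy<\infty$ and $L_bv=0$ weakly in $B_{4R}$. Then, with $\alpha_0,C>0$ depending only on $n,s,\Lambda$,
$$\sup_{B_R}|v|+R^{\alpha_0}[v]_{C^{\alpha_0}(B_R)}\le C\Big(\fint_{B_{4R}}v^2\Big)^{1/2}+CR^{2s}\int_{|y|>R}\frac{|v(y)|}{|y|^{n+2s}}dy .$$
\end{prop}

\begin{defin}
Let $0<\beta<2s$. An entire solution of growth $\beta$ is a pair $(v,b)$ with $v\in W^{s,2}_{loc}(\R^n)$ and $b\in\Lo(\Lambda)$, such that $\int b\,Dv\,D\varphi\,d\nu=0$ for all compactly supported $\varphi\in W^{s,2}(\R^n)$, and
\begin{equation}\label{gr}
\Big(\fint_{B_R}v^2\Big)^{1/2}\le CR^\beta\quad\text{for all }R\ge1 .
\end{equation}
\end{defin}

By Proposition \ref{DG}, such a function $v$ is continuous and satisfies $|v(x)|\le C(1+|x|)^\beta$. If it is bounded, then it is constant.

\begin{lem}\label{comp}
Let $0<\beta<2s$, let $A_k$ be flat, and let $b_k\in\Lo(\Lambda)$. Suppose that the functions $v_k$ satisfy \eqref{gr} uniformly. Assume that for every $R$ the following holds for large $k$: the $v_k$ are uniformly bounded in $L^\gamma(B_R)$, the integrals $\int_{B_R\times B_R}A_k|Dv_k|^2d\nu$ are finite, and
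$$\int A_kb_k\,Dv_k\,D\varphi\,d\nu=\int g_k\varphi\,dx\quad\text{for all }\varphi\in\HH_{A_k}\text{ supported in }B_R,$$
where $\|g_k\|_{L^{\gamma'}(B_R)}\to0$. Then, along a subsequence, $v_k\to v$ in $L^\gamma_{loc}$ and almost everywhere, $b_k\rightharpoonup b$ weakly-$*$ in $L^\infty$, and $(v,b)$ is an entire solution of growth $\beta$.
\end{lem}

\begin{proof}
Put $\kappa=(2s-\beta)/2$. Choose $m$ large and $\eps\in(0,1-s)$ small, so that $m'\le\min\{2,\gamma/2\}$ and $n/m+\eps\le\kappa$. Fix $R\ge1$ and let $k$ be large. Constants may depend on $R$, but not on $k$.

\emph{Step 1: Two kernel estimates.}
Let $r\le4R$, and cover $B_{2R}$ by balls of radius $r$ with bounded overlap. Applying \eqref{flat} and Lemma \ref{avg} to their doubles, we see that $x\mapsto\fint_{B_r(x)}A_k(x,y)dy$ has norm at most $Cr^{-\eps}$ in $L^m(B_{2R})$. Summation over dyadic radii gives
\begin{equation}\label{near}
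\Big\|\int_{B_\rho(x)}A_k(x,y)|x-y|^{2-n-2s}dy\Big\|_{L^m(B_{2R})}\le C\rho^{1-s}\quad\text{for }\rho\le4R.
\end{equation}

Next, let $\psi\in L^\gamma(B_R)$ and $T\ge2R$. The function $|\psi(x)|(|v_k(x)|+|v_k(y)|)$ has norm at most $CT^{n/m'+\beta}\|\psi\|_{L^\gamma}$ in $L^{m'}(B_R\times B_{2T})$. By \eqref{flat}, the norm of $A_k$ in $L^m(B_R\times B_{2T})$ is at most $CT^{2n/m+\eps}$. H\"older's inequality on dyadic annuli now gives
\begin{equation}\label{far}
\int_{B_R\times(\R^n\setminus B_T)}A_k\,|\psi(x)|\big(|v_k(x)|+|v_k(y)|\big)d\nu\le CT^{-\kappa}\|\psi\|_{L^\gamma(B_R)}.
\end{equation}

\emph{Step 2: Energy bound.}
Let $\eta\in C_c^\infty(B_R)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_{R/2}$. By \eqref{near} and \eqref{far}, $\eta^2v_k\in\HH_{A_k}$. We test with this function and use the identity $Dv\,D(\eta^2v)=|D(\eta v)|^2-v(x)v(y)|D\eta|^2$. This yields
$$\Lambda^{-1}\int A_k|D(\eta v_k)|^2d\nu\le\Lambda\int A_k|v_k(x)v_k(y)||D\eta|^2d\nu+\int|g_k\eta^2v_k|\,dx\le C.$$
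In the last step we used \eqref{near} and $2|v_k(x)v_k(y)|\le v_k(x)^2+v_k(y)^2$ on $B_{2R}\times B_{2R}$, and \eqref{far} elsewhere.

Since $R$ is arbitrary, Lemma \ref{coer} bounds $v_k$ in $W^{\sigma,2}_{loc}$ for every $\sigma<s$. For $\sigma$ close to $s$, this space embeds compactly into $L^\gamma_{loc}$. We pass to a subsequence along which the asserted convergences hold and $A_k\to1$ almost everywhere. By Fatou's lemma, $v\in W^{s,2}_{loc}$.

\emph{Step 3: The limit equation.}
Let $\varphi\in C_c^\infty(B_R)$ and $\rho<1$. By Step 2, \eqref{near} and the Cauchy--Schwarz inequality, the region $|x-y|<\rho$ contributes at most $C\rho^{(1-s)/2}$ to the weak formulation. By \eqref{far}, the complement of $B_T\times B_T$ contributes at most $CT^{-\kappa}$. The same bounds hold for $(v,b)$. On the remaining set, $A_kDv_k\to Dv$ in $L^1$, so that $A_kb_kDv_k\rightharpoonup b\,Dv$. Hence $\int b\,Dv\,D\varphi\,d\nu=0$, and general test functions follow by density.
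\end{proof}

\section{A Liouville theorem}\label{sec:liou}

Let $\Psi\in\mathcal P$, and let $e\ge0$ be continuous and even. We say that a pair $(v,b)$ \emph{obeys} $(\Psi,e)$ if
\begin{equation}\label{obey}
b\,Dv\ge\Psi^-(Dv)-e(Dv)\quad\text{a.e.\ in }\R^{2n}.
\end{equation}
Exchanging $x$ and $y$ shows that $(-v,b)$ then obeys $(\Psi,e)$ as well. For $\lambda>0$, the pair $(v/\lambda,b)$ obeys $(\Psi_\lambda,e_\lambda)$, where $\Psi_\lambda(\tau)=\Psi(\lambda\tau)/\lambda$ and $e_\lambda(\tau)=e(\lambda\tau)/\lambda$. Translations and dilations of $\R^n$ preserve \eqref{obey}.

\begin{lem}\label{stab}
In Lemma \ref{comp}, assume that $(v_k,b_k)$ obeys $(\Psi_k,e_k)$, where $\Psi_k\in\mathcal P$ and $e_k\to e$ locally uniformly. Then $(v,b)$ obeys $(\Psi,e)$ for some $\Psi\in\mathcal P$.
\end{lem}

\begin{proof}
By Helly's theorem we may assume that $\Psi_k\to\Psi\in\mathcal P$ pointwise. If $\tau_k\to\tau$, then $\liminf\Psi_k^-(\tau_k)\ge\Psi^-(\tau)$. Hence the negative part of $b_kDv_k-\Psi^-(Dv)+e(Dv)$ tends to zero almost everywhere. It is at most $\Lambda(|Dv_k|+|Dv|)$, so it also tends to zero in $L^1_{loc}$. Since $b_kDv_k\rightharpoonup b\,Dv$, we obtain \eqref{obey}.
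\end{proof}

The next lemma passes from the weak formulation to a pointwise inequality. Compare \cite{KKL} for the fractional $p$-Laplacian.

\begin{lem}\label{visc}
Let $(w,b)$ be an entire solution that obeys $(\Psi,0)$. Let $\varphi$ be $C^2$ near $x_0$, with $w\le\varphi$ near $x_0$, $w(x_0)=\varphi(x_0)$ and $\nabla\varphi(x_0)\ne0$. Then there is $C$ such that for all small $\rho>0$
$$I_\rho(x_0):=\int_{|z|>\rho}\frac{\Psi^-(w(x_0)-w(x_0+z))}{|z|^{n+2s}}dz\le C\rho^{2-2s}.$$
\end{lem}

\begin{proof}
After adding $|x-x_0|^2$ to $\varphi$, we have $w-\varphi\le-|x-x_0|^2$ and $|\nabla\varphi|\ge c>0$ on some ball $B_{2\rho_0}(x_0)$. Let $x\in B_{\rho_0}(x_0)$, $\xi=-\nabla\varphi(x)$ and $r\le\rho_0$. For $|z|\le r$ we have $\varphi(x)-\varphi(x+z)\ge\xi\cdot z-h$, where $h=Cr^2$. Since $\Psi$ is odd and nondecreasing,
\begin{equation}\label{ann}
\begin{aligned}
\int_{r/2<|z|\le r}\frac{\Psi(\varphi(x)-\varphi(x+z))}{|z|^{n+2s}}dz
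&\ge-Cr^{-n-2s}\int_{B_r}\big[\Psi(\xi\cdot z)-\Psi(\xi\cdot z-h)\big]dz\\
&\ge-Cr^{-1-2s}\int_{-|\xi|r}^{|\xi|r}\big[\Psi(\tau)-\Psi(\tau-h)\big]d\tau\ \ge\ -Cr^{2-2s}.
\end{aligned}
\end{equation}
Indeed, the last integral is the difference of two integrals of $\Psi$ over intervals of length $h$, on which $|\Psi|\le Cr$.

For small $\eps>0$, let $\zeta=(w-\varphi+\eps)_+$ in $B_{2\rho_0}(x_0)$ and $\zeta=0$ elsewhere. This is a nonzero test function, supported in $\overline B_{\sqrt\eps}(x_0)$. Let $|x-y|\le\rho\le\rho_0$. Where $D\zeta>0$ we have $Dw>D\varphi$, and so $b\,Dw\ge\Psi^-(Dw)\ge\Psi(D\varphi)$. By symmetry, $b\,Dw\,D\zeta\ge\Psi(D\varphi)D\zeta$ almost everywhere in $\{|x-y|\le\rho\}$. We split this region into dyadic annuli and use \eqref{ann}. In the complementary region we use antisymmetry and \eqref{obey}. The result is
$$0=\int b\,Dw\,D\zeta\,d\nu\ge2\int\zeta(x)\big(I_\rho(x)-C\rho^{2-2s}\big)dx .$$
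The function $\Psi^-$ is lower semicontinuous. By Fatou's lemma and the growth bound on $w$, so is $I_\rho$. We divide by $\int\zeta$ and let $\eps\to0$.
\end{proof}

\begin{lem}\label{rigid}
Let $\alpha\in(0,1)$, $\theta\in[0,1]$ and $|z_0|=1$. No entire solution $(w,b)$ that obeys $(\Psi,0)$ satisfies
\begin{equation}\label{mod}
w(z_0)-w(0)=1,\qquad w(x)-w(y)\le1-\theta+\theta|x-y|^\alpha\quad\text{for all }x,y\in\R^n.
\end{equation}
\end{lem}

\begin{proof}
If $\theta=0$, then $w$ is bounded and nonconstant, which is impossible. Let $\theta>0$, and put
$$P(z)=w(z_0+z)-w(z_0),\qquad Q(z)=w(z)-w(0).$$
Then $Q(z)-P(z)=1-(w(z+z_0)-w(z))\ge0$. Let $Z$ be the closed set where $P=Q$. If $z$ and $z+hz_0$ both lay in $Z$ for some $h\in(0,1]$, then \eqref{mod} would give
\begin{align*}
2&=\big[w(z+(1+h)z_0)-w(z)\big]+\big[w(z+z_0)-w(z+hz_0)\big]\\
&\le2-2\theta+\theta\big[(1+h)^\alpha+(1-h)^\alpha\big]<2 .
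\end{align*}
So $Z$ meets each line parallel to $z_0$ in a discrete set, and $|Z|=0$. Since $0\in Z$, we also have $P(hz_0)<Q(hz_0)$ for $0<h\le1$.

By \eqref{mod}, Lemma \ref{visc} applies to $w$ at $z_0$ with $\varphi=\theta|x|^\alpha+\text{const}$. It also applies to $-w$ at $0$ with $\varphi=\theta|z_0-x|^\alpha+\text{const}$. Adding the two inequalities and using $\Psi^-(-\tau)=-\Psi^+(\tau)$, we find
$$\int_{|z|>\rho}\frac{\Psi^-(Q(z))-\Psi^+(P(z))}{|z|^{n+2s}}dz\le C\rho^{2-2s}.$$
Outside $Z$, the numerator is the mass that the Stieltjes measure $d\Psi$ gives to the open interval $(P(z),Q(z))$. Letting $\rho\to0$, we conclude that this mass is zero for almost every $z$.

By \eqref{growth}, the support of $d\Psi$ contains a point $c\in(0,1)$. The open set $\{P<c<Q\}$ must therefore be empty. On the other hand, $Q(0)=0$ and $Q(z_0)=1$, so there is a largest $h_0\in(0,1)$ with $Q(h_0z_0)=c$. Then $P(h_0z_0)<c$, and so $P(hz_0)<c<Q(hz_0)$ for $h$ slightly larger than $h_0$. This is a contradiction.
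\end{proof}

\begin{prop}\label{liou}
Let $(v,b)$ be an entire solution of growth $t<\min\{2s,1\}$ that obeys $(\Psi,e)$, where $e(\tau)=o(|\tau|)$ as $|\tau|\to\infty$. Then $v$ is constant.
\end{prop}

\begin{proof}
Suppose not. Then $v$ is unbounded. Fix $\alpha$ with $t<\alpha<\min\{2s,1\}$. The function
$$v(x)-v(y)-k^{-1}|x-y|^\alpha-k^{-2}|x|^\alpha$$
attains its maximum at some point $(x_k,y_k)$, and the maximum tends to infinity with $k$. Put
$$\lambda_k=v(x_k)-v(y_k),\qquad r_k=|x_k-y_k|,\qquad z_k=\frac{x_k-y_k}{r_k},\qquad\theta_k=\frac{r_k^\alpha}{k\lambda_k}.$$
Then $\lambda_k\to\infty$, and $0<\theta_k\le1$ for large $k$. The functions $w_k(x)=(v(y_k+r_kx)-v(y_k))/\lambda_k$ satisfy $w_k(0)=0$, $w_k(z_k)=1$ and
$$w_k(x)-w_k(y)\le1-\theta_k+\theta_k|x-y|^\alpha+k^{-1}|x-z_k|^\alpha .$$
In particular, $|w_k(x)|\le C(1+|x|)^\alpha$. Together with the rescaled coefficients, the $w_k$ are entire solutions that obey $(\Psi_{\lambda_k},e_{\lambda_k})$. Moreover, $e_{\lambda_k}\to0$ locally uniformly.

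By Lemmas \ref{comp} and \ref{stab} with $A_k\equiv1$, a subsequence converges to an entire solution that obeys $(\widetilde\Psi,0)$ for some $\widetilde\Psi\in\mathcal P$. By Proposition \ref{DG}, the convergence is locally uniform. We may assume that $\theta_k$ and $z_k$ converge. The limit then satisfies \eqref{mod}, which contradicts Lemma \ref{rigid}.
\end{proof}

\section{A pointwise estimate}\label{sec:point}

\begin{prop}\label{point}
Let $A$ and $\Phi$ be as in Theorem \ref{main}, and let $0<t<\min\{2s,1\}$. Let $K$ be compact, and let $R_0\in(0,1]$ satisfy $K+\overline B_{R_0}\subset\Omega$. There is $C$ such that every weak solution of \eqref{eq} with $f\in L^{\gamma'}_{loc}(\Omega)$ satisfies, at every $x\in K$,
$$\sup_{0<r\le R_0}r^{-t}E(u;x,r)\le C\big(\|u\|_{\HH_A}+\mathcal M_tf(x)\big),$$
where
$$\mathcal M_tf(x):=\sup_{0<r\le R_0}\frac{r^{2s-t}}{\oA_{B_r(x)}}\Big(\fint_{B_r(x)}|f|^{\gamma'}\Big)^{1/\gamma'}.$$
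\end{prop}

\begin{proof}
If not, there are solutions $u_k$ with data $f_k$, points $x_k\in K$ and radii $\rho_k>0$ such that
$$N_k:=\max_{\rho_k\le r\le R_0}r^{-t}E(u_k;x_k,r)>k\big(\|u_k\|_{\HH_A}+\mathcal M_tf_k(x_k)\big).$$
Let the maximum be attained at $r_k$. By \eqref{emb}, $r_k\to0$. Put $\lambda_k=N_kr_k^t$ and
$$v_k(x)=\lambda_k^{-1}\big(u_k(x_k+r_kx)-\overline{(u_k)}_{B_{r_k}(x_k)}\big).$$
Then $v_k$ has mean zero on $B_1$, $E(v_k;0,1)=1$, and $E(v_k;0,R)\le R^t$ for $1\le R\le R_0/r_k$. Telescoping gives $(\fint_{B_R}|v_k|^\gamma)^{1/\gamma}\le CR^t$ for these $R$. It also gives $|\overline{(u_k)}_{B_{r_k}(x_k)}|\le CN_k$. So for $R>R_0/r_k$ we have
$$\Big(\fint_{B_R}v_k^2\Big)^{1/2}\le CN_k/\lambda_k=Cr_k^{-t}\le CR^t .$$

Let $A_k$ be as in Lemma \ref{blow}. Set $b_k=\Phi(\lambda_kDv_k)/(\lambda_kDv_k)$ where $Dv_k\ne0$, and $b_k=1$ elsewhere. Then $b_k\in\Lo(\Lambda)$, and $v_k$ solves the equation in Lemma \ref{comp} with
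$$g_k(x)=\frac{r_k^{2s}f_k(x_k+r_kx)}{\lambda_k\oA_{B_{r_k}(x_k)}} .$$
For fixed $R$ and large $k$, we have $\|g_k\|_{L^{\gamma'}(B_R)}\le C_R\,\mathcal M_tf_k(x_k)/N_k\le C_R/k$.

By \eqref{err}, $(v_k,b_k)$ obeys $(\Psi_{\lambda_k},e_{\lambda_k})$. We may assume that $\lambda_k\to\lambda\in[0,\infty]$. Then $e_{\lambda_k}$ converges locally uniformly, to $e_\lambda$ if $0<\lambda<\infty$ and to $0$ otherwise. In each case the limit is $o(|\tau|)$ at infinity. By Lemmas \ref{comp} and \ref{stab} and Proposition \ref{liou}, a subsequence of $v_k$ converges in $L^\gamma_{loc}$ to a constant. This contradicts $E(v_k;0,1)=1$.
\end{proof}

\section{Harmonic coordinates}\label{sec:coord}

In this section $s>1/2$, $0\in\Omega$, and $A\in\Lo(\Lambda)$ is VMO in $\Omega$. Let $\mathcal V$ be the sum of $W^{s,2}(\R^n)$ and the space of affine functions. Since $2s>1$, the weak formulation makes sense on $\mathcal V$. For $\beta\in(1,2s)$, we define a seminorm on $\mathcal V$ by
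$$S(w;x,r):=\sup_{R\ge r}\,(r/R)^\beta E(w;x,R).$$
We write $\zeta\cdot y$ for the linear function with gradient $\zeta$. It satisfies $S(\zeta\cdot y;x,r)=E(\zeta\cdot y;x,r)=c_*r|\zeta|$, where $c_*=c_*(n,\gamma)>0$.

\begin{lem}\label{approx}
For $\eta>0$ and compact $K\subset\Omega$ there is $T\ge2$ with the following property. If $x\in K$, $r\le1/T$, and $w\in\mathcal V$ solves $L_Aw=f$ in $B_{Tr}(x)$, then for some $\zeta\in\R^n$
$$E(w-\zeta\cdot y;x,r)\le\eta S(w;x,r)+Tr^{2s-n/\gamma'}\|f\|_{L^{\gamma'}(B_{Tr}(x))}.$$
If $f=0$, the left-hand side may be replaced by the oscillation of $w-\zeta\cdot y$ on $\overline B_r(x)$.
\end{lem}

\begin{proof}
Suppose that $w_k,f_k,x_k,r_k$ violate the first claim for $T=k$. Taking $\zeta=0$ shows that $S_k:=S(w_k;x_k,r_k)$ exceeds the term containing $f_k$. Hence Lemma \ref{comp}, with $b_k=1$, applies to
$$v_k=S_k^{-1}\big(w_k(x_k+r_k\,\cdot)-\overline{(w_k)}_{B_{r_k}(x_k)}\big).$$
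The limit solves $(-\Delta)^sv=0$ in $\R^n$ and has growth $\beta<2s$. By \cite{Fall1} it is affine, which gives a contradiction. If $f_k=0$, the convergence is locally uniform by Proposition \ref{DG}, and the second claim follows in the same way.
\end{proof}

\begin{prop}\label{X}
There are balls $B\Subset B_\rho\Subset\Omega$ centered at $0$, a map $X\in\mathcal V^n$ with $L_AX=0$ in $B_\rho$, radii $r_j=2^{-j}r_0$ and numbers $\eta_j\to0$ such that the following holds. For $x\in B$ and $j\ge j_0$ there is an invertible matrix $M_{x,j}$ with
\begin{equation}\label{aff}
\big|M_{x,j}^{-1}(X(y)-X(x))-(y-x)\big|\le\eta_jr_j\quad\text{for }|y-x|\le r_j.
\end{equation}
Moreover, for every $\eps\in(0,1)$, all $x,y\in B$ and all $i,j\ge j_0$,
\begin{gather}
|M_{x,j}^{-1}M_{x,i}|\le C_\eps2^{\eps|i-j|},\qquad|M_{x,j}^{\pm1}|\le C_\eps r_j^{-\eps},\label{mat}\\
C_\eps^{-1}|x-y|^{1+\eps}\le|X(x)-X(y)|\le C_\eps|x-y|^{1-\eps}.\label{biH}
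\end{gather}
\end{prop}

\begin{proof}
Fix any admissible $\beta$ and $\gamma$, and let $K\subset\Omega$ be a closed ball centered at $0$. Fix $\eta\le1/24$ with $8\eta\le1-2^{1-\beta}$, and let $T$ be given by Lemma \ref{approx}.

\emph{Step 1: An invariant condition.}
Suppose that $x\in K$, $r\le1/T$, $L_Aw=0$ in $B_{Tr}(x)$, and
\begin{equation}\label{cone}
0<S(w;x,r)\le2E(w;x,r).
\end{equation}
We suppress $w$ and $x$ from the notation. By Lemma \ref{approx}, $|E(r')-c_*r'|\zeta||\le2\eta E(r)$ for all $r'\le r$. Hence $|E(r')-\frac{r'}rE(r)|\le4\eta E(r)$, and
$$S(r/2)\le\max\{\tfrac12+4\eta,\,2^{1-\beta}\}E(r)\le(1-8\eta)E(r)\le2E(r/2).$$
So \eqref{cone} also holds at the radius $r/2$.

\emph{Step 2: Definition of $X$.}
Let $\rho=(T+1)r_0$, with $r_0$ small. By the Lax--Milgram theorem there is $h\in W^{s,2}(\R^n;\R^n)$, vanishing outside $B_\rho$, such that $X(y)=y+h(y)$ solves $L_AX=0$ in $B_\rho$.

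Put $\widetilde h=h(\rho\,\cdot)/\rho$ and $\widetilde A=A(\rho\,\cdot,\rho\,\cdot)/\oA_{B_\rho}$. We test with $\widetilde h$ and use that linear functions solve the equation with coefficient $1$. For $R\ge2$ this gives
$$[\widetilde h]_{W^{s,2}}^2\le C[\widetilde h]_{W^{s,2}}\Big(\int_{B_R\times B_R}|\widetilde A-1|^2|x-y|^2d\nu\Big)^{1/2}+CR^{1-2s}\|\widetilde h\|_{L^1}.$$
As $\rho\to0$, the coefficient $\widetilde A$ stays bounded and tends to $1$ locally in measure. Since $R$ is arbitrary, the Sobolev inequality shows that $\|\widetilde h\|_{L^\gamma}\to0$.

We can therefore fix $r_0$ so small that $S(\xi\cdot h;x,r_0)\le c_*r_0|\xi|/3$ for all $x\in\overline B_{r_0}$ and $\xi\in\R^n$. For these $x$ and all $\xi\ne0$, the function $\xi\cdot X$ satisfies \eqref{cone} at $r_0$. By Step 1, it does so at every $r_j$.

\emph{Step 3: The matrices.}
Now apply Lemma \ref{approx} with arbitrarily small $\eta$. By \eqref{cone}, there is $\zeta=\zeta(x,\xi,j)$ with
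$$\osc_{\overline B_{r_j}(x)}(\xi\cdot X-\zeta\cdot y)\le o(1)\,E(\xi\cdot X;x,r_j)\quad\text{as }j\to\infty,$$
uniformly in $x\in\overline B_{r_0}$ and $\xi\ne0$. Let $M=M_{x,j}$ be the matrix with columns $(X(x+r_j\mathbf e_i)-X(x))/r_j$. Evaluating at the points $x+r_j\mathbf e_i$, we see that $\zeta$ may be replaced by $M^{\top}\xi$. For large $j$ it follows that $0<E(\xi\cdot X;x,r_j)\le2c_*r_j|M^\top\xi|$. Thus $M$ is invertible, and letting $M^\top\xi$ run through the unit sphere gives \eqref{aff}.

Taking $y=x+r_{j+1}\mathbf e_i$ in \eqref{aff} yields $|M_{x,j}^{-1}M_{x,j+1}-I|\le C\eta_j$. Fix $j_0$ so that this quantity and $\eta_j$ are at most $1/4$ for $j\geq j_0$. By continuity, $M_{x,j_0}^{\pm1}$ is bounded on $\overline B_{r_0}$. Since $\eta_j\to0$, we obtain \eqref{mat}.

Finally, let $B=B_{r_{j_0}/2}$. For $r_{j+1}<|x-y|\le r_j$, \eqref{aff} shows that $|M_{x,j}^{-1}(X(y)-X(x))|$ is comparable to $r_j$. This proves \eqref{biH}.
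\end{proof}

The conclusions of Proposition \ref{X} do not involve $\beta$ and $\gamma$. We fix $X$ from now on, and are free to choose these two exponents anew.

\begin{prop}\label{decay}
Let $u$ be a weak solution of $L_Au=f\in L^q_{loc}(\Omega)$, where $\gamma'<q<\infty$, and let $1<t<\beta<2s$. Then the functions
$$F_j(x):=\min_{\xi\in\R^n}S(u-\xi\cdot X;x,r_j)$$
satisfy $\|F_j\|_{L^q(B)}\le Cr_j^t\big(\|u\|_{W^{s,2}(\R^n)}+\|f\|_{L^q(B_\rho)}\big)$.
\end{prop}

\begin{proof}
Define $g\geq0$ by letting $g^{\gamma'}$ be the Hardy--Littlewood maximal function of $|f|^{\gamma'}1_{B_\rho}$. Then $\|g\|_{L^q}\le C\|f\|_{L^q(B_\rho)}$.

Fix $x\in B$ and a large $j$, and put $Y=M_{x,j}^{-1}X$. For all $R\ge r_j$ we have $E(Y;x,R)\le C_\eps(R/r_j)^\eps R$. For $R\le r_{j_0}$ this follows from \eqref{aff} and \eqref{mat}. For larger $R$ it follows from \eqref{mat} and $E(X;x,R)\le CR$. Taking $\eps=\beta-1$, we get $S(Y;x,r_j)\le Cr_j$.

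Let $w=u-\xi\cdot X$ attain the minimum $F_j=F_j(x)$. Given $\eta\in(0,1)$, Lemma \ref{approx} provides, for large $j$, a vector $\zeta$ with
$$E(w-\zeta\cdot y;x,r_j)\le\Theta:=\eta F_j+C_\eta r_j^{2s}g(x).$$
In particular, $c_*r_j|\zeta|\le F_j+\Theta$. By \eqref{aff}, the function $w'=w-\zeta\cdot Y$ satisfies
$$E(w';x,r_j)\le\Theta+C\eta_j(F_j+\Theta),\qquad S(w';x,r_j)\le C(F_j+\Theta).$$
Consequently, for $N\in\mathbb N$,
$$F_{j+N}\le S(w';x,r_{j+N})\le C2^{-N\beta}(F_j+\Theta)+C2^{Nn}\big(\Theta+\eta_j(F_j+\Theta)\big),$$
with $C$ independent of $N$ and $\eta$. We choose $N$ large and then $\eta$ small. For all large $j$ we obtain $F_{j+N}\le2^{-Nt}F_j+Cr_j^{2s}g(x)$. Since $t<2s$, iteration gives $F_j(x)\le Cr_j^t(\|u\|_{W^{s,2}(\R^n)}+g(x))$.
\end{proof}

\section{Irregular minimizers on the line}\label{sec:min}

In this section $s\in(0,1)$ is arbitrary, and $D$ and $\nu$ refer to dimension one. The function $k_s(\tau)=(1-\cos4\pi\tau)\tau^{-1-2s}$ has positive derivative on a small interval to the right of $1/2$. Fix a smooth $\psi\ge0$ with $\int\psi=1$, supported in that interval and in $(1/2,1)$. Then $\int\psi'k_s=-\int\psi k_s'<0$.

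For a large number $\mu$, let $\Phi$ be the odd function with
\begin{equation}\label{Phi}
\Phi(\tau)=\frac\tau\mu+\sum_{i\in\mathbb Z}\mu^i\psi(\mu^{-i}\tau)\quad\text{for }\tau>0 .
\end{equation}
It is smooth away from $0$ and satisfies \eqref{growth} for some $\Lambda=\Lambda(\mu)$. Its Lipschitz constant is bounded independently of $\mu$. The primitive $G(\tau)=\int_0^\tau\Phi$ satisfies $G(\mu\tau)=\mu^2G(\tau)$.

On functions with $u(x+1)=u(x)+1$, we consider the energy
$$\mathcal F(u):=\int_0^1\int_0^1G(u(x+h)-u(x))\frac{dh\,dx}{h^{1+2s}}.$$
After periodizing test functions, its Euler--Lagrange equation reads
\begin{equation}\label{EL}
\int_{\{|x-y|<1\}}\Phi(Du)\,D\varphi\,d\nu=0\quad\text{for all }\varphi\in C_c^\infty(\R).
\end{equation}

For $s\ge1/2$, we exploit that affine functions are unstable at all scales.

\begin{prop}\label{big}
If $\mu$ is large, then \eqref{EL} has a solution $u\in W^{s,2}_{loc}(\R)$ with $u(x+1)=u(x)+1$ such that $u\notin C^\alpha_{loc}(\R)$ for some $\alpha<1$.
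\end{prop}

\begin{proof}
As $\mu\to\infty$, dominated convergence gives $\int_0^\infty\Phi'k_s\to\int\psi'k_s$. We fix $\mu$ with
\begin{equation}\label{neg}
\int_0^\infty\Phi'(\tau)(1-\cos4\pi\tau)\tau^{-1-2s}d\tau<0 .
\end{equation}
Since $G(\tau)$ is comparable to $\tau^2$, compactness and Fatou's lemma provide a minimizer $u$ of $\mathcal F$. It solves \eqref{EL}.

Suppose that $u\in C^\alpha_{loc}$ for all $\alpha<1$, and let $\omega$ be its modulus of continuity. The numbers $a_j=2^j\omega(2^{-j})\ge1$ grow subexponentially. So for each $k$ there is $j\ge k$ with $a_{j+k}\le(1+1/k)a_j$. For this $j$, put $r_k=2^{-j}$. Choose $x_k\in\R$, $y_k\in(0,1]$ and a sign such that
$$v_k(x):=\pm\frac{u(x_k+r_kx)-u(x_k)}{\omega(r_k)}$$
satisfies $v_k(y_k)=1$. We have $v_k(0)=0$ and $|Dv_k(x,y)|\le(1+1/k)(|x-y|+2^{-k})$. This forces $v_k(x)\to x$ uniformly on $[0,1]$.

Write $\omega(r_k)=\mu^{-i_k}\lambda_k$ with $i_k\in\mathbb Z$ and $\lambda_k\in[1,\mu]$. We may assume that $\lambda_k\to\lambda$. Given $\varphi\in C_c^\infty((\frac14,\frac34))$, let $\varphi_k$ be the periodization of $\mu^{-i_k}\varphi((\cdot-x_k)/r_k)$. By minimality,
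$$\mathcal F(u+\eps\varphi_k)+\mathcal F(u-\eps\varphi_k)-2\mathcal F(u)\ge0 .$$
We rescale this inequality. On the pairs that do not lie in $(0,1)^2$ we use $|G''|\le C$, and we find
$$\int_{(0,1)^2}\big[G(\lambda_kDv_k+\eps D\varphi)+G(\lambda_kDv_k-\eps D\varphi)-2G(\lambda_kDv_k)\big]d\nu\ge-C\eps^2\|\varphi\|_{L^2}^2 .$$
The integrand is at most $C\eps^2|D\varphi|^2$ in absolute value. Letting $k\to\infty$ and then $\eps\to0$, we obtain
$$\int_{(0,1)^2}\Phi'(\lambda(x-y))|D\varphi|^2d\nu\ge-C\|\varphi\|_{L^2}^2 .$$

This inequality extends to complex-valued $\varphi$. Take $\varphi(x)=\chi(x)\exp(4\pi\mathrm i\lambda\mu^lx)$ with a fixed $\chi\ne0$ and $l\in\mathbb N$. Substitute $\tau=\lambda\mu^l(x-y)$, and recall that $\Phi'(\mu^{-l}\tau)=\Phi'(\tau)$. After division by $(\lambda\mu^l)^{2s}$, the left-hand side converges, as $l\to\infty$, to $4\|\chi\|_{L^2}^2$ times the integral in \eqref{neg}. The right-hand side converges to zero. This is a contradiction.
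\end{proof}

For $s<1/2$, we exploit that the energy favours jumps.

\begin{prop}\label{small}
Let $s<1/2$ and $\alpha\in(0,1)$. For a suitable $\mu$, \eqref{EL} has a nondecreasing solution $u\in W^{s,2}_{loc}(\R)\setminus C^\alpha_{loc}(\R)$ with $u(x+1)=u(x)+1$.
\end{prop}

\begin{proof}
We minimize $\mathcal F$ among nondecreasing functions. The energy is finite on this class, because $s<1/2$ and $\int_0^1(u(x+h)-u(x))dx=h$. A minimizer $u\in W^{s,2}_{loc}(\R)$ exists by Helly's theorem and Fatou's lemma.

\emph{Step 1: The minimizer solves \eqref{EL}.}
Let $k(h)=h^{-1-2s}1_{(0,1)}(h)$, and define the flux
$$F(z)=\iint_{x<z<y}\Phi(u(y)-u(x))\,k(y-x)\,dxdy .$$
It is periodic, and it is continuous because $s<1/2$. By Fubini's theorem, the first variation of $\mathcal F$ at $u$ in a periodic direction $\varphi$ of bounded variation is $\int_{[0,1)}F\,d\varphi$.

Vary $u$ towards a step function that has one jump per period, located at a minimum point of $F$. This gives $\int_{[0,1)}F\,du\le\min F$. Hence $F=\min F$ on the support of $du$. On a complementary interval $(a,b)$, the function $u$ equals a constant $c$, and
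$$F'(z)=\int_b^\infty\Phi(u(y)-c)k(y-z)\,dy-\int_{-\infty}^a\Phi(c-u(x))k(z-x)\,dx$$
is nondecreasing in $z$. So $F$ is convex on $[a,b]$ and minimal at both endpoints. It follows that $F$ is constant on $\R$, which gives \eqref{EL}.

\emph{Step 2: Choice of a scale.}
Let $\mu=8^{NJ}$, where $N\ge4/s$ is a fixed integer and $J$ is a large integer. Constants below are independent of $J$. Suppose that $u\in C^\alpha_{loc}$. Let $\varrho(\lambda)$ be the least length of an interval on which $u$ increases by $\lambda$. The quotient $\varrho(\lambda)/\lambda^{1/\alpha}$ is bounded away from zero for $\lambda\le1$. Hence there is $i\ge1$ with $\varrho(\mu^{-i})\ge\mu^{-2/\alpha}\varrho(\mu^{1-i})$.

We replace $u$ by $\mu^iu$. This function minimizes $\mathcal F$ among nondecreasing functions that increase by $\mu^i$ per period, and it satisfies $\varrho(1)\ge\mu^{-2/\alpha}\varrho(\mu)$. By the pigeonhole principle, there is $\lambda=8^j$ with $J<j\le2J$ and
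$$\varrho(\lambda/8)\ge c_0\varrho(\lambda),\qquad c_0:=8^{-2N/\alpha}.$$
Let $I=[a,b]$ be an interval of length $\ell=\varrho(\lambda)<1$ on which $u$ increases by $\lambda$. We may assume that $u(a)=0$. Note that $u$ increases by at most $\lambda$ on every interval of length $\ell$.

Let $\Gamma$ be the set of pairs $x<y$ with $x\in I$ or $y\in I$. Write $\tau=u(y)-u(x)$ and $h=y-x$. For fixed $h$, the integral of $\min\{\tau,1\}$ over $\{x\mid(x,x+h)\in\Gamma\}$ is at most $2\ell$. If $h\le\ell$, it is also at most $h(u(b+h)-u(a-h))\le3\lambda h$. Therefore
\begin{equation}\label{loss}
\int_\Gamma\min\{\tau,1\}\,d\nu\le C\lambda^{2s}\ell^{1-2s}.
\end{equation}

\emph{Step 3: A better competitor.}
For $\theta\in(0,\lambda)$, define $u_\theta=\lambda1_{\{u>\theta\}}$ on $I$. Make the corresponding change on the integer translates of $I$, and let $u_\theta=u$ elsewhere. Then $u_\theta$ is admissible. Put $\tau_\theta=u_\theta(y)-u_\theta(x)$, and let $\EE$ denote the average over $\theta$. We have $\tau_\theta\geq0$, $\EE\tau_\theta=\tau$ and $|\tau_\theta-\tau|\le2\lambda$. Up to integer translations, only pairs in $\Gamma$ are affected.

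Split $G=G_0+G_1+\tau^2/(2\mu)$, where $G_0$ comes from the terms with index at most $0$ in \eqref{Phi}, and $G_1$ from those with positive index. We estimate the three contributions to $\EE\mathcal F(u_\theta)-\mathcal F(u)$.

The function $G_0$ is nondecreasing on $[0,\infty)$ and equals a constant $g\in[1,2]$ on $[1,\infty)$. If $\tau\ge1$, then $G_0(\tau_\theta)\le G_0(\tau)$. If $\tau<1$, then $\tau_\theta\le\tau$ unless $x$ and $y$ are separated by a new jump, which happens with probability at most $\tau/\lambda$. By \eqref{loss}, these pairs contribute at most $C\lambda^{2s-1}\ell^{1-2s}$.

On the other hand, consider $x,y\in I$ with $u(x)\in[0,\lambda/8]$ and $u(y)\in[\lambda/4,3\lambda/8]$. For these pairs, $\EE G_0(\tau_\theta)-G_0(\tau)=g(\tau/\lambda-1)\le-1/2$. Each of $x$ and $y$ ranges over an interval of length at least $c_0\ell$. So these pairs contribute at most $-\frac12c_0^2\ell^{1-2s}$.

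The function $G_1$ vanishes on $[0,\mu/2]$, and $\tau\le\lambda(1+h/\ell)$. Hence only pairs with $h\ge\ell\mu/(4\lambda)$ matter for $G_1$. For them, Taylor's formula and $\EE\tau_\theta=\tau$ give $\EE G_1(\tau_\theta)-G_1(\tau)\le C\lambda^2$. The contribution of $G_1$ is thus at most $C\lambda^{2+2s}\mu^{-2s}\ell^{1-2s}$.

Finally, $\EE\tau_\theta^2-\tau^2=\EE(\tau_\theta-\tau)^2\le4\lambda^2\min\{\tau,1\}$. By \eqref{loss}, the quadratic term contributes at most $C\lambda^{2+2s}\mu^{-1}\ell^{1-2s}$. Altogether,
$$\EE\mathcal F(u_\theta)-\mathcal F(u)\le\ell^{1-2s}\Big(-\tfrac12c_0^2+C\lambda^{2s-1}+C\lambda^3\mu^{-2s}\Big).$$
Here $\lambda^{2s-1}\le8^{-(1-2s)J}$ and $\lambda^3\mu^{-2s}\le8^{-2J}$. For large $J=J(s,\alpha)$ the right-hand side is negative, which contradicts minimality.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
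(i) Choose $\gamma$ with $\gamma'<q$. Let $K=\overline{\Omega'}$, and choose $R_0$ with $K+\overline B_{R_0}\subset\Omega''$. Take $t_0<t<t_1$ in $(0,\min\{2s,1\})$ with $t_0+t_1=2t$, so close to $t$ that
$$\frac1{p_i}:=\frac1q-\frac{2s-t_i}n>0,\qquad i=0,1 .$$
Then $1/p_0+1/p_1=2/p$.

Since $A$ is nondegenerate on average, $(\mathcal M_{t_i}f)^{\gamma'}$ is bounded on $K$ by a multiple of the Riesz potential of order $(2s-t_i)\gamma'$ of $|f|^{\gamma'}1_{\Omega''}$. Put $G_i=\|u\|_{\HH_A}+\mathcal M_{t_i}f$. The Hardy--Littlewood--Sobolev inequality gives
$$\|G_i\|_{L^{p_i}(K)}\le C\big(\|u\|_{\HH_A}+\|f\|_{L^q(\Omega'')}\big).$$
By H\"older's inequality, $\sqrt{G_0G_1}$ satisfies the same bound in $L^p(K)$.

Set $H(x,r)=\min\{r^{t_0}G_0(x),r^{t_1}G_1(x)\}$. Proposition \ref{point} yields $E(u;x,r)\le CH(x,r)$ for $x\in K$ and $r\le R_0$. By telescoping, at Lebesgue points $x,y\in K$ with $|x-y|\le R_0/2$ we have
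$$|u(x)|\le C\sqrt{G_0(x)G_1(x)},\qquad|u(x)-u(y)|\le CH(x,|x-y|)+CH(y,|x-y|).$$
The first bound controls $\|u\|_{L^p(K)}$, and with it the part of the seminorm where $|x-y|>R_0/2$. The second bound controls the remaining part, because
$$\int_0^\infty\big(r^{-t}H(x,r)\big)^p\,\frac{dr}r=C\,\big(G_0(x)G_1(x)\big)^{p/2}.$$
This proves \eqref{mainest}.

(ii) It suffices to treat $\widetilde q$ close to $q$, so that $\eps=n/q-n/\widetilde q$ is smaller than $2s-t_1$. By \eqref{low}, the same argument applies with Riesz potentials of order $(2s-t_i-\eps)\gamma'$. These map $L^{\widetilde q/\gamma'}$ to $L^{p_i/\gamma'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hold}]
We have $q>n/(2s)>2_\star$, so we can take $\gamma'<q$. For $t=2s-n/q$, the function $\mathcal M_tf$ is locally bounded by H\"older's inequality. The claim follows from Proposition \ref{point} and Campanato's characterization of H\"older spaces.
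\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Phi$ be given by \eqref{Phi}. If $s\ge1/2$, let $u_0$ be the solution from Proposition \ref{big}. If $s<1/2$, let it be the solution from Proposition \ref{small}, for any prescribed $\alpha\in(0,2s)$. In both cases $u_0\in L^q_{loc}(\R)$ for all $q<\infty$.

Put $U(x)=u_0(x_1)$. Let $\varphi\in C_c^\infty(\R^n)$, and let $\varphi_0(x_1)$ be its integral over the remaining variables. By antisymmetry and integration of the kernel over hyperplanes,
$$\int_{\{\eps<|x_1-y_1|<1\}}\Phi(DU)D\varphi\,d\nu=c_{n,s}\iint_{\eps<|x_1-y_1|<1}\frac{\Phi(Du_0)D\varphi_0}{|x_1-y_1|^{1+2s}}\,dx_1dy_1 .$$
By the Cauchy--Schwarz inequality, both integrals converge absolutely for $\eps=0$. So by \eqref{EL}, the left-hand side vanishes for $\eps=0$.

Let $u=\chi U\in W^{s,2}(\R^n)$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ on $B_3$. The antisymmetric function $\Phi(Du)-\Phi(DU)1_{\{|x_1-y_1|<1\}}$ vanishes if $x\in B_2$ and $|x-y|<1$. Hence $u$ is a weak solution in $B_2$, with a right-hand side satisfying $|f(x)|\le C(1+|u_0(x_1)|)$. Since $u_0(x_1)-x_1$ is $1$-periodic, $u\notin C^\alpha_{loc}(B_2)$.
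\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}]
We may assume that $x_0=0$. Let $X$ and $B$ be as in Proposition \ref{X}. By \eqref{biH} and invariance of domain, $X$ is a homeomorphism of $B$ onto an open set, with the stated H\"older properties.

Let $1<t'<t<\beta<2s$ and $\gamma'<q$, and let $F_j$ be as in Proposition \ref{decay}. Below, $\eps>0$ is small, $j$ is large, and constants may depend on $u$ and $f$.

By the definition of $S$, the values $F_j(x)$ and $F_j(y)$ are comparable if $|x-y|\le r_j$. By \eqref{biH}, $|X(B\cap B_{r_j}(x))|\le Cr_j^{n-n\eps}$. Cover $B$ with bounded overlap by balls of radius $r_j$ centered in $B$. This gives
$$\int_{X(B)}(F_j\circ X^{-1})^q\le Cr_j^{-n\eps}\int_BF_j^q\le Cr_j^{tq-n\eps}.$$
Hence $H:=\sup_jr_j^{-t'}F_j$ satisfies $\widetilde H:=H\circ X^{-1}\in L^q(X(B))$.

By \eqref{aff} and \eqref{mat}, every affine function $l$ satisfies
\begin{equation}\label{norm}
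|l(X(x))|+r_j^{1+\eps}|\nabla l|\le C\fint_{B_{r_j}(x)}|l\circ X|\quad\text{for }x\in B .
\end{equation}
Choose affine functions $l_{x,j}$ with $\fint_{B_{r_j}(x)}|u-l_{x,j}\circ X|\le F_j(x)$. Suppose that $H(x)<\infty$, and apply \eqref{norm} to $l_{x,j}-l_{x,j-1}$. Since $t'>1+\eps$, the sequence $l_{x,j}$ converges. As $X$ is continuous, it follows that $x$ is a Lebesgue point of $u$, and that
$$|u(x)-l_{x,j}(X(x))|\le Cr_j^{t'}H(x),\qquad|u(x)|\le C(1+H(x)).$$
So $v=u\circ X^{-1}$ is defined almost everywhere and belongs to $L^q(X(B))$.

Let $y\in B$ with $|y-x|\le r_{j+1}$ and $H(y)<\infty$. We apply \eqref{norm} on $B_{r_{j+1}}(y)$ to $l_{x,j}-l_{y,j+1}$, and obtain
$$|u(y)-l_{x,j}(X(y))|\le Cr_j^{t'}\big(H(x)+H(y)\big).$$
Use this for $x=X^{-1}(z)$ and $y=X^{-1}(z\pm h)$, with $h$ small. By \eqref{biH}, we can take $r_j\le C|h|^{1/(1+\eps)}$. Second differences of affine functions vanish, so
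$$|v(z+h)+v(z-h)-2v(z)|\le C|h|^{t'/(1+\eps)}\big(\widetilde H(z+h)+\widetilde H(z-h)+\widetilde H(z)\big).$$
Thus $v$ belongs locally to the Besov space $B^{t'/(1+\eps)}_{q,\infty}$, and hence to the $L^q$-Sobolev spaces of every lower order, see \cite{Tri}. Since $t'/(1+\eps)$ can be taken arbitrarily close to $2s$, the theorem follows.
\end{proof}

\begin{rem}\label{sharp}
Theorem \ref{main} does not extend to $t=\min\{2s,1\}$. For $s<1/2$, the implication \eqref{imp} with $t=2s$ and $p<2$ is false already for the fractional Laplacian, since $H^{2s,p}\not\subset W^{2s,p}$, see \cite{Tri}.

For $s\ge1/2$, take a singular increasing homeomorphism $u_0$ of $\R$ with $u_0(x+1)=u_0(x)+1$, such that the ratio of its increments on adjacent intervals of length $h$ tends to $1$ uniformly as $h\to0$. Such functions exist by \cite{Car}. They belong to $C^\alpha_{loc}$ for all $\alpha<1$, but not to $W^{1,1}_{loc}$. With $\Delta_hv(x)=v(x+\frac h2)-v(x-\frac h2)$ and $M=(2^{2s}-1)^{-1}$, define
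$$a\big(x+\tfrac h2,x-\tfrac h2\big)=M\frac{\Delta_{3h}u_0(x)}{\Delta_hu_0(x)}-1 .$$
This function is symmetric and extends continuously to the diagonal, where it equals $3M-1>0$. It therefore lies between two positive constants for $|h|<h_0$, if $h_0$ is small.

For $\varphi\in C_c^\infty(\R)$, put $Q(h)=\int\Delta_hu_0\,\Delta_h\varphi\,dx$. Then $\int\Delta_{3h}u_0\,\Delta_h\varphi\,dx=Q(2h)-Q(h)$. Since $2^{2s}M=M+1$,
$$\iint_{0<x-y<h_0}\frac{a\,Du_0\,D\varphi}{|x-y|^{1+2s}}\,dxdy=\int_0^{h_0}\frac{MQ(2h)-(M+1)Q(h)}{h^{1+2s}}dh=(M+1)\int_{h_0}^{2h_0}\frac{Q(h)}{h^{1+2s}}dh .$$
The right-hand side is the integral of $\varphi$ against a bounded function.

Set $A(x,y)=a(x_1,y_1)$ for $|x_1-y_1|<h_0$, and $A=1$ otherwise. This coefficient is continuous near the diagonal. As in the proof of Theorem \ref{counter}, the function $u=\chi\,u_0(x_1)$ solves $L_Au=f\in L^\infty(B_2)$, but $u\notin W^{1,1}_{loc}(B_2)$. In particular, the change of variables in Theorem \ref{coord} is necessary.
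\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem{BDGP} A.~Kh.~Balci, L.~Diening, R.~Giova and A.~Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, arXiv:2003.10380.

\bibitem{BDKL} A.~Kh.~Balci, L.~Diening, M.~Kassmann and H.-S.~Lee, \emph{Nonlocal Meyers' example}, arXiv:2505.07786.

\bibitem{BCI} G.~Barles, E.~Chasseigne and C.~Imbert, \emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations}, J. Eur. Math. Soc. \textbf{13} (2011).

\bibitem{BDOR} L.~Behn, L.~Diening, J.~Ok and J.~Rolfes, \emph{Nonlocal equations with degenerate weights}, arXiv:2409.11829.

\bibitem{BST} A.~Biswas, A.~Sen and E.~Topp, \emph{Lipschitz regularity for fractional $p$-Laplacian with coercive gradients}, arXiv:2604.07489.

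\bibitem{Car} L.~Carleson, \emph{On mappings, conformal at the boundary}, J. Analyse Math. \textbf{19} (1967).

\bibitem{CS} J.~Chaker and L.~Silvestre, \emph{Coercivity estimates for integro-differential operators}, Calc. Var. Partial Differential Equations \textbf{59} (2020).

\bibitem{CE} M.~Chipot and L.~C.~Evans, \emph{Linearisation at infinity and Lipschitz estimates for certain problems in the calculus of variations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{102} (1986).

\bibitem{Coz} M.~Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017).

\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981).

\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016).

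\bibitem{DN} L.~Diening and S.~Nowak, \emph{Calder\'on-Zygmund estimates for the fractional $p$-Laplacian}, arXiv:2303.02116.

\bibitem{Fall1} M.~M.~Fall, \emph{Entire $s$-harmonic functions are affine}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{Fall2} M.~M.~Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations \textbf{59} (2020).

\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990).

\bibitem{KKL} J.~Korvenp\"a\"a, T.~Kuusi and E.~Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. \textbf{132} (2019).

\bibitem{KMS} T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal self-improving properties}, Anal. PDE \textbf{8} (2015).

\bibitem{KNS} T.~Kuusi, S.~Nowak and Y.~Sire, \emph{Gradient regularity and first-order potential estimates for a class of nonlocal equations}, arXiv:2212.01950.

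\bibitem{MSY} T.~Mengesha, A.~Schikorra and S.~Yeepo, \emph{Calderon-Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, arXiv:2001.11944.

\bibitem{NH} S.~Nowak, \emph{Higher H\"older regularity for nonlocal equations with irregular kernel}, arXiv:2006.15906.

\bibitem{N1} S.~Nowak, \emph{Regularity theory for nonlocal equations with VMO coefficients}, arXiv:2101.11690.

\bibitem{N2} S.~Nowak, \emph{Improved Sobolev regularity for linear nonlocal equations with VMO coefficients}, arXiv:2108.02856.

\bibitem{OZ} H.~Owhadi and L.~Zhang, \emph{Metric-based upscaling}, Comm. Pure Appl. Math. \textbf{60} (2007).

\bibitem{SS} A.~Sen and F.~Sk, \emph{Calder\'on-Zygmund type estimates for fractional $p$-Poisson equations in the subquadratic case}, arXiv:2612.00382.

\bibitem{Serra} J.~Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

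\bibitem{Tri} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
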